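\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newtheorem*{claim3}{Claim 3}

\title{Tuning of transcendental entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

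\begin{document}

\begin{abstract}
We prove that every primitive hyperbolic postsingularly finite entire map $f_0$ can be tuned with an arbitrary polynomial of matching degrees whose Julia set is connected, and that the corresponding renormalization locus is compact. The map $f_0$ may have infinite order and finite asymptotic values, and the inserted polynomial may have neutral cycles or be infinitely renormalizable. The main step is an a priori bound that is uniform along polynomial approximations of $f_0$. Its proof replaces finiteness of the degree by recurrence of the line complexes of the iterates of $f_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tuning is one of the basic operations of polynomial dynamics. One starts with a hyperbolic postcritically finite polynomial, removes the closures of its bounded Fatou components, and inserts copies of another filled Julia set in their place. Douady and Hubbard showed that in the quadratic family the result is again a polynomial, which explains the small copies of the Mandelbrot set (see \cite{DH} and \cite{Ha}). In higher degree, Inou and Kiwi \cite{IK} proved that the set of all tunings of a given polynomial is compact when that polynomial is \emph{primitive}, i.e., when its bounded Fatou components have disjoint closures. They conjectured that in this case every admissible filled Julia set can be inserted, and this was proved by Shen and Wang \cite{SW}.

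The same operation makes sense for transcendental entire maps, and so do the two questions: does every tuning exist, and do the tunings of a given map form a compact set? The polynomial arguments rely on the compactness of the connectedness locus, which has no transcendental counterpart. Already the postsingularly finite maps $k\pi\sin z$ diverge as $k\to\infty$, and all hyperbolic components of the exponential family are unbounded (see \cite{RS}).

For finite combinatorics the realization problem is now understood. Thurston's theorem \cite{DH2} was extended to exponential maps in \cite{HSS}, and recently to all entire maps by van Strien \cite{vS}. Much less is known for infinite bounded postsingular sets. The closest work is that of Drach and Dudko \cite{DD}, who prove degree-independent a priori bounds and use them to realize infinite combinatorics by limits of polynomials. Their maps have finite order, no finite asymptotic values, and line complexes of uniform width, and they are of \emph{Yoccoz type}: neutral cycles and infinitely renormalizable dynamics are excluded. Compactness of their loci and realization beyond the Yoccoz case are left in \cite{DD} as conjectures.

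In this paper we answer both questions about primitive tuning, with none of these restrictions. Our loci are cut out by renormalization, while those of \cite{DD} are cut out by a puzzle. Thus neither result contains the other, and we do not claim the conjectures of \cite{DD} in their original form.

\subsection{Main results}
Throughout the paper, $f_0$ is a transcendental entire map and $P$ is a finite forward invariant set that contains its singular values. We assume that every cycle in $P$ contains a critical point, so that $f_0$ is hyperbolic and postsingularly finite. After adding preimages to $P$, we may assume that $m:=|P|\ge3$. We call $f_0$ \emph{primitive} if its periodic Fatou components have pairwise disjoint closures.

Let $f$ be an entire map, and let $K=\bigcup_{p\in P}K_p$ be a forward invariant union of disjoint full continua that contains all singular values of $f$. Roughly speaking, $(f,K)$ is \emph{modelled on $f_0$} if collapsing the sets $K_p$ to points produces the Thurston class of $f_0$, and no critical point outside $P$ and no logarithmic singularity of $f_0$ is split in $f$ (see Definition~\ref{def:modelled}). For primitive $f_0$, such a map has a polynomial-like restriction around $K$, called its \emph{renormalization} (Proposition~\ref{prop:renorm}). The objects to be inserted are \emph{polynomials over $P$}, which consist of one polynomial of degree $\deg(f_0,p)$ for each $p\in P$ (see Section~\ref{ss:pl}).

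\begin{maintheorem}\label{thm:A}
Let $f_0$ be primitive, and let $g$ be a polynomial over $P$ with fiberwise connected filled Julia set. Then there is an entire map $f$ with finitely many singular values that is modelled on $f_0$ and whose renormalization is hybrid equivalent to $g$.
\end{maintheorem}

The singular values that do not belong to $g$ can be placed at prescribed points of the small filled Julia sets (Theorem~\ref{thm:tuning}). This allows us to stay inside the parameter space of $f_0$ in the sense of Eremenko and Lyubich \cite{EL}.

\begin{corollary}\label{cor:M}
Let $f_0$ be primitive, and suppose that a cycle of period $r$ in $P$ contains exactly one critical point, of local degree $d$. Let $z^d+c$ have connected Julia set. Then there is an entire map $f$, quasiconformally equivalent to $f_0$ and modelled on $f_0$, such that the polynomial-like restriction of $f^r$ associated with this cycle is hybrid equivalent to $z^d+c$.
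\end{corollary}

Our second result gives the a priori bounds and compactness.

\begin{maintheorem}\label{thm:B}
Let $f_0$ be primitive. Then the following statements hold.
\begin{enumerate}
\item There is $\mu>0$ such that, whenever $(f,K)$ is modelled on $f_0$, each $K_p$ is separated from $(K\setminus K_p)\cup\{\infty\}$ by an annulus in $\C\setminus K$ of modulus at least $\mu$.
\item Every sequence of maps modelled on $f_0$ has a subsequence that, after affine conjugation, converges locally uniformly to a map modelled on $f_0$.
\end{enumerate}
If $f_0$ is not primitive, then the first statement fails.
\end{maintheorem}

The proof of Main Theorem~\ref{thm:A} has two steps.
\begin{enumerate}
\item We approximate $f_0$ by postcritically finite polynomials, using a result of Mukundan, Prochorov and Reinke \cite{MPR}, and tune these polynomials by \cite{SW}.
\item We show that the tuned polynomials, whose degrees tend to infinity, subconverge to a map with the required properties.
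\end{enumerate}
The scheme of truncating, realizing and passing to the limit is also that of \cite{DD}. What is new here is the estimate behind the second step. Let $E$ be the largest extremal length, in $\C\setminus K$, of a curve from a fixed filling system. We prove an inequality $\sqrt E\le\frac12\sqrt E+C$ by assembling each curve from lifts of the system. Such a curve has to pass between the sets $K_p$, and primitivity provides many places to do so. It also has to cross the infinite ends of the line complex, and recurrence makes this cheap. The use of pullbacks to improve bounds on extremal length goes back to Kahn \cite{Ka}; see also \cite{Th}. For the relation between parabolicity and recurrence of line complexes, see \cite{Do}. We do not discuss uniqueness of the tuned map.

\subsection{Organization of the paper}
Section~\ref{s:back} fixes the setting and states the results that we quote. In Section~\ref{s:bounds} we study the preimages of a finite graph under the iterates of $f_0$ and prove the a priori bound. In Section~\ref{s:tuning} we deduce Main Theorem~\ref{thm:B}, construct the renormalization, and prove Main Theorem~\ref{thm:A}.

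\section{Background}\label{s:back}

\subsection{Notation and basic concepts}
Jordan domains are bounded, and homeomorphisms preserve orientation. A continuum may be a single point. A compact set is \emph{full} if its complement is connected, and its \emph{filling} is obtained by adding the bounded complementary components.

We write $S(f)$ for the closure of the set of critical and finite asymptotic values of $f$, so that $f$ is a covering over $\C\setminus S(f)$. Suppose that $\Omega$ is a Jordan domain, $v\in\Omega$, and $\overline\Omega\cap S(f)\subset\{v\}$. Then each component of $f^{-1}(\Omega)$ is either a Jordan domain on which $f$ is equivalent to a power map, or an unbounded domain that covers $\Omega\setminus\{v\}$ universally.

For a closed curve $c$ in a domain $X$, we denote by $\EL_X(c)$ the extremal length of its free homotopy class. We use the theorem of Jenkins and Strebel \cite[\S\S20--21]{St} in the following form.

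\begin{theorem}\label{thm:JS}
Let $c$ be a simple closed curve in $X$ with $E=\EL_X(c)>0$. Then $X$ contains an annulus of modulus $1/E$ homotopic to $c$. Moreover, there is a holomorphic quadratic differential $q$ on $X$ with $\int_X|q|=1$ such that every closed curve homotopic to $c$ has $|q|^{1/2}$-length at least $\sqrt E$.
\end{theorem}

\subsection{Hyperbolic postsingularly finite maps}
For $p\in P$ we put $p^+:=f_0(p)$ and $d_p:=\deg(f_0,p)$. Since all cycles in $P$ are superattracting, there are round disks $D_p$ centered at the points of $P$, with disjoint closures, such that $f_0(\overline{D_p})\subset D_{p^+}$. Let $\frac12D_p$ be the concentric disk of half the radius, and set
$$D:=\bigcup_{p\in P}D_p,\qquad X_0:=\C\setminus\overline D.$$
Then $f_0^{-1}(X_0)\subset X_0$. By \cite[Lemma 5.1]{Re}, there is $\lambda>1$ such that
\begin{equation}\label{eq:exp}
\|Df_0(z)\|\ge\lambda\quad\text{for all }z\in f_0^{-1}(X_0),
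\end{equation}
where the norm refers to the hyperbolic metric of $X_0$.

Let $D^n_p$ be the component of $f_0^{-n}(D)$ containing $p$. For fixed $n$ these are disjoint Jordan domains, $\overline{D_p^n}\subset D_p^{n+1}$, and $f_0\colon D_p^{n+1}\to D^n_{p^+}$ is equivalent to $z^{d_p}$. The union $U_p:=\bigcup_nD_p^n$ is the Fatou component of $p$. By \eqref{eq:exp}, for $n\ge1$ every point of $D_p^{n+1}\setminus D_p^n$ is within hyperbolic distance $O(\lambda^{-n})$ of $\partial D^n_p$. Hence $U_p$ is bounded.

\begin{example}
If $P$ contains only one periodic point, then $f_0$ is primitive. This applies to $2\pi\cos z$ with $P=\{0,\pm2\pi\}$. It also applies to $a(e^{z^2}-1)$ with $a^2=2\pi i$ and $P=\{0,\pm a\}$. The latter map has the asymptotic value $-a$, and its second iterate is an example of infinite order.
\end{example}

A \emph{topological polynomial} is an orientation-preserving branched self-covering of the plane of finite degree. The next statement combines Propositions 3.7 and 3.14 and Corollary 3.21 of \cite{MPR}.

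\begin{theorem}\label{thm:MPR}
There are topological polynomials $F_k$ with critical values in $P$ such that, on any given bounded set, $F_k=f_0$ for all large $k$. For large $k$, the map $F_k$ with marked set $P$ is Thurston equivalent to a postcritically finite polynomial.
\end{theorem}

\subsection{Polynomial-like maps}\label{ss:pl}
A \emph{polynomial over $P$} is a self-map $g(p,z)=(p^+,g_p(z))$ of $P\times\C$, where $g_p$ is a polynomial of degree $d_p$. Its filled Julia set $K(g)$ is the set of points with bounded orbits. It is \emph{fiberwise connected} if each fiber $K(g)_p$ is connected, or equivalently if it contains all critical points.

A \emph{polynomial-like map over $P$} consists of Jordan domains $V'_p\Subset V_p$, with the $V_p$ disjoint, and proper holomorphic maps $V'_p\to V_{p^+}$ of degree $d_p$. A \emph{hybrid conjugacy} is a quasiconformal conjugacy between neighborhoods of the filled Julia sets that respects the labels $p$ and satisfies $\bar\partial h=0$ almost everywhere on the filled Julia set. We need three standard facts; see \cite{DH}, and \cite{IK} for the case of several domains.
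\begin{itemize}
\item[(S1)] Every polynomial-like map over $P$ is hybrid conjugate to a polynomial over $P$. If the boundaries are analytic and the map is holomorphic near $\bigcup_p\overline{V'_p}$, with no critical points on the boundary, then for all nearby maps with the same range the conjugacies can be defined on $\bigcup_pV_p$ with uniformly bounded dilatation.
\item[(S2)] A hybrid conjugacy between polynomials over $P$ with fiberwise connected filled Julia sets agrees on the filled Julia set with an affine conjugacy.
\item[(S3)] A compact completely invariant set of a polynomial-like map whose fibers are nondegenerate full continua is its filled Julia set.
\end{itemize}

Let $Q$ be a monic centered hyperbolic postcritically finite polynomial whose bounded Fatou components have pairwise disjoint closures. Let $f$ be a monic centered polynomial of the same degree, with connected Julia set, whose rational lamination contains that of $Q$. By \cite{IK}, each bounded Fatou component $U$ of $Q$ corresponds to a \emph{small filled Julia set} $K_f(U)$. These sets are disjoint full continua, and $f$ maps $K_f(U)$ onto $K_f(Q(U))$ with the degree of $Q|U$. If a rational ray of $Q$ lands on $\partial U$, then the ray of $f$ with the same angle lands on $K_f(U)$.

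\begin{theorem}[{\cite{SW}}]\label{thm:SW}
Let $A$ be a finite forward invariant set of centers of bounded Fatou components of $Q$ that contains all critical points. Let $g$ be a polynomial over $A$, defined using $Q|A$ and its local degrees, with fiberwise connected filled Julia set. Then there is a polynomial $f$ as above that is hybrid conjugate to $g$ near the small filled Julia sets indexed by $A$.
\end{theorem}

In \cite{SW} the points of local degree one are omitted from $A$. They are restored by transporting the conjugacy with univalent branches of the dynamics.

\subsection{Models and markings}
A \emph{model} is either $f_0$, or a topological polynomial $F$ with critical values in $P$ that agrees with $f_0$ near $\bigcup_p\overline{D^1_p}$.

Let $f$ be an entire map, possibly a polynomial. A \emph{system} for $f$ is a union $K=\bigcup_{p\in P}K_p$ of disjoint full continua with $f(K_p)\subset K_{p^+}$ and $S(f)\subset K$. A \emph{marking} of $K$ is a homeomorphism $\varphi$ of $\C$ with $K_p\subset\varphi(D_p)$ for all $p$. Two markings are \emph{equivalent} if their restrictions to $X_0$ are homotopic as maps to $\C\setminus K$. Given points $x_p\in K_p$, the inclusion of $\C\setminus K$ in $\C\setminus\{x_p:p\in P\}$ is a homotopy equivalence, so equivalence can be tested in the latter domain.

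\begin{definition}\label{def:modelled}
The pair $(f,K)$ is \emph{modelled on $F$} if there are equivalent markings $\varphi$ and $\psi$ such that
\begin{enumerate}
\item\label{it:lift} $\psi(F^{-1}(X_0))=f^{-1}(\varphi(X_0))$, and $f\circ\psi=\varphi\circ F$ on $F^{-1}(X_0)$;
\item\label{it:cyc} for each component $W$ of $f^{-1}(\varphi(D_p))$ disjoint from $K$ there is $v\in K_p$ such that $f\colon W\setminus f^{-1}(v)\to\varphi(D_p)\setminus\{v\}$ is a covering.
\end{enumerate}
We regard the class of $\varphi$ as part of the data and call its elements \emph{admissible} markings.
\end{definition}

The point $v$ may depend on $W$, so $S(f)$ may be infinite. Condition (\ref{it:cyc}) is automatic if each $K_p$ contains at most one singular value. It is also automatic if $F$ has no finite asymptotic values and its critical points outside $P$ are simple.

\begin{remark}\label{rem:flex}
Equivalent markings differ on $X_0$ by an isotopy of $\C$ that is the identity near $K$. This isotopy lifts under $f$ to one that is the identity near $f^{-1}(K)\supset K$. We record three consequences.
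\begin{enumerate}
\item Every admissible marking can serve as $\varphi$. In particular, condition (\ref{it:cyc}) holds over every Jordan domain that contains $K_p$ and whose closure misses $K\setminus K_p$.
\item Starting from an admissible $\varphi=\psi_0$ and lifting repeatedly, we obtain admissible markings $\psi_n$ that map $F^{-n}(X_0)$ onto $f^{-n}(\varphi(X_0))$ and satisfy $f^n\circ\psi_n=\varphi\circ F^n$ there.
\item If $K'$ is another system for $f$ with $K'_p\supset K_p$, then $(f,K')$ is also modelled on $F$. Indeed, choose an admissible $\varphi$ that marks $K'$. Then $K'_p\subset\psi(D^1_p)$, and $\psi$ can be changed inside the domains $D^1_p$ so that it marks $K'$.
\end{enumerate}
\end{remark}

\section{A priori bounds}\label{s:bounds}

From now on $f_0$ is primitive, unless stated otherwise.

\subsection{The graphs $\Gamma_n$}
Write $P=\{p_1,\dots,p_m\}$. Choose smooth Jordan curves $c_1,\dots,c_{m-1}$ in $X_0$ such that $c_i$ surrounds exactly the points $p_i$ and $p_{i+1}$ of $P$, consecutive curves cross transversally in two points, and all other pairs are disjoint. Their union $\Gamma$ is a connected $4$-regular graph whose faces are bounded by Jordan curves. Each face contains at most one point of $P$, and each vertex has exactly one corner in the unbounded face. We join the vertices to $\infty$ by disjoint smooth arcs in that face, called \emph{tails}.

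The graph $\Gamma_n:=f_0^{-n}(\Gamma)$ plays the role of a line complex of $f_0^n$. It is $4$-regular, and it is connected because $\Gamma$ carries the fundamental group of $\C\setminus P$. A face of $\Gamma_n$ is \emph{marked} if it contains a point of $P$, and \emph{free} otherwise. Marked faces are Jordan domains containing exactly one point of $P$. Faces that lie over the unbounded face of $\Gamma$ are called \emph{tracts}.

By lifting, each vertex of $\Gamma_n$ receives a tail, which runs to $\infty$ in a tract. For an edge $e$ of $\Gamma_n$, let $L(e)$ be the union of $e$ and the tails at its endpoints. This is a properly embedded line, which we consider up to proper homotopy in $\C\setminus P$.

\begin{lemma}\label{lem:finite}
The lines $L(e)$ that separate $P$, taken over all $n\ge0$ and all edges $e$ of $\Gamma_n$, form a finite set $\mathcal A$ of homotopy classes.
\end{lemma}

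\begin{proof}
Choose $r$ with $\overline D\subset\{|z|<r\}$, and let $\Delta:=\{|z|\ge r\}$. We say that a line has \emph{size} at most $s$ if it is homotopic to a path $\alpha\subset X_0$ of hyperbolic length at most $s$, with endpoints in $\Delta$, extended by two outward radial rays. Any proper ray in $\Delta$ may be used in place of a radial one, since the two are homotopic.

Suppose that $L$ has size at most $s$, and let $L'$ be a lift of $L$ under $f_0$. Proper homotopies lift to proper homotopies. Hence $L'$ is homotopic to a lift of $\alpha$, of length at most $s/\lambda$, extended by lifts of two radial rays. Let $M:=\max_{|z|\le r}|f_0(z)|$. By \eqref{eq:exp}, the initial part of a lifted ray on which $|f_0|\le M$ has length at most a constant $C_0$. The rest of the lifted ray lies in $\Delta$. Thus $L'$ has size at most $s/\lambda+2C_0$.

It follows that the sizes of all lines $L(e)$ are uniformly bounded. If the line separates $P$, the corresponding path $\alpha$ must meet the circle $|z|=r$. Paths of bounded length that meet this circle form a precompact family in $X_0$, so they give finitely many classes.
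\end{proof}

\begin{lemma}\label{lem:many}
For every $N$ there is $n$ such that any two distinct points of $P$ are separated by $L(e)$ for at least $N$ edges $e$ of $\Gamma_n$.
\end{lemma}

\begin{proof}
Let $Y$ be the Jordan domain bounded by the outer boundary of $\Gamma$. Since $P\subset Y$, the set $Y_n:=f_0^{-n}(Y)$ is connected and simply connected. The edges of $\Gamma_n$ that meet $Y_n$ are crosscuts of $Y_n$. Therefore the faces in $Y_n$, joined across these edges, form a tree $T_n$. We identify each $p\in P$ with its face. If $e$ is crossed by the geodesic of $T_n$ from $p$ to $q$, then some path from $p$ to $q$ in $Y_n$ crosses $L(e)$ exactly once, so $L(e)$ separates $p$ from $q$. Thus it suffices to show that the minimal distance $\delta_n$ in $T_n$ between distinct marked vertices is unbounded.

The map $f_0$ induces a simplicial map $T_{n+1}\to T_n$. It is locally injective at each vertex whose image is free, because a free face in $Y_n$ is simply connected and contains no singular value. Consider a geodesic of length $\delta_{n+1}$ between marked vertices. Its image starts and ends at marked vertices, and it does not backtrack before it reaches a second marked vertex. Hence $\delta_n\le\delta_{n+1}$. In the case of equality, the geodesic is mapped isomorphically onto a geodesic realizing $\delta_n$.

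Suppose that $\delta_n$ is constant for $n\ge n_0$. Pushing forward $m$ times, we see that each such $\delta_n$ is realized by two periodic points. So there are periodic points $p\ne q$ and a geodesic realizing $\delta_{n_0}$, from $\tilde p$ to $\tilde q$, with the following property: for infinitely many $k$, the map $f_0^k$ sends the geodesic from $p$ to $q$ in $T_{n_0+k}$ isomorphically onto it.

Choose an arc from $\tilde p$ to $\tilde q$ that follows this geodesic and consists of a part in $D^1_{\tilde p}$, a compact smooth part in $X_0$, and a part in $D^1_{\tilde q}$. This is possible because the intermediate faces are free. For the above values of $k$, the arc has a lift under $f_0^k$ that joins $p$ to $q$. The first and last parts of the lift lie in $U_p$ and $U_q$, and the middle part has hyperbolic length $O(\lambda^{-k})$. As $U_p$ is bounded, we get $\overline{U_p}\cap\overline{U_q}\ne\emptyset$, contrary to primitivity.
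\end{proof}

The next lemma says that $\Gamma_n$ is recurrent (cf.\ \cite{Do}). For a function $u$ on the vertices, $|du(e)|$ denotes the absolute difference of its values at the endpoints of $e$.

\begin{lemma}\label{lem:rec}
Let $H$ be a finite subgraph of $\Gamma_n$ and let $\eta>0$. Then there is a finitely supported function $u$ on the vertices of $\Gamma_n$, with values in $[0,1]$, such that $u=1$ on $H$ and $\sum_e|du(e)|^2\le\eta^2$.
\end{lemma}

\begin{proof}
Choose a small disk about each vertex of $\Gamma$. For each edge of $\Gamma$, choose a smooth Jordan domain, with closure in $\C\setminus P$, that contains the edge and the disks at its endpoints. Let $\chi\colon\C\to[0,1]$ be smooth with compact support. For a vertex $a$ of $\Gamma_n$, compose $\chi$ with the branch of $f_0^{-n}$ that sends $f_0^n(a)$ to $a$, and let $u(a)$ be the mean of this composition over the disk at $f_0^n(a)$.

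The lifted disks form a locally finite family, so $u$ has finite support. By the Poincar\'e inequality and conformal invariance, $|du(e)|^2$ is at most a constant times the Dirichlet integral of $\chi$ over the lifted domain containing $e$. These domains have bounded overlap, so $\sum_e|du(e)|^2\le C\int_\C|\nabla\chi|^2$. Finally, $\chi$ can be taken equal to $1$ on any given disk and with arbitrarily small Dirichlet integral.
\end{proof}

\subsection{Short graphs and shortcuts}\label{ss:short}
Let $(f,K)$ be modelled on $F$. Put $X:=\C\setminus K$ and
$$E:=\max_{1\le i<m}\EL_X(\varphi(c_i)),$$
where $\varphi$ is any admissible marking. Since $m\ge3$, the curves $c_i$ are not peripheral, and $0<E<\infty$.

\begin{lemma}\label{lem:skeleton}
For every continuous conformal metric $\rho$ on $X$ of area at most $1$, there is an admissible marking $\varphi$ such that $\varphi(\Gamma)$ is piecewise smooth and has $\rho$-length at most $m\sqrt E$.
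\end{lemma}

\begin{proof}
By the definition of extremal length, the $m-1$ classes have smooth representatives of total length less than $m\sqrt E$. Take a compact smooth subsurface of $X$ that is a deformation retract of $X$ and contains these curves in its interior. Give it a smooth Riemannian metric that dominates $\rho$, is a product near the boundary, and still gives the curves total length less than $m\sqrt E$. By \cite{FHS}, shortest geodesics in the $m-1$ classes are simple and pairwise in minimal position. No three of the classes intersect pairwise. Hence, by \cite[Lemma 2.9]{FM}, an ambient isotopy of $X$ with compact support carries the images of the $c_i$ under a smooth admissible marking onto these geodesics.
\end{proof}

Now let $\rho=|q|^{1/2}$, where $q$ is a holomorphic quadratic differential on $X$ with $\int_X|q|=1$, and fix $n\geq1$. The map $f^n$ is a covering over $X$, and $f^{-n}(X)\subset X$. Define a metric $\rho_*$ on $X$ by
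$$\rho_*(w)^2:=\sum_{f^n(z)=w}\frac{|q(z)|}{|(f^n)'(z)|^2}.$$
Its area is at most $1$. Locally, the right-hand side is an $L^1$-convergent sum of moduli of holomorphic functions. It therefore converges locally uniformly, and $\rho_*$ is continuous.

Apply Lemma~\ref{lem:skeleton} to $\rho_*$, and let $\psi_n$ be the $n$-th lift of the resulting marking $\varphi$. For an edge $e$ of $F^{-n}(\Gamma)$, let $\ell(e)$ be the $\rho$-length of $\psi_n(e)$. By Minkowski's inequality, the $\ell^2$-norm of $\ell$ over all lifts of an edge $e_0$ of $\Gamma$ is at most the $\rho_*$-length of $\varphi(e_0)$. Hence $\|\ell\|_2\le m\sqrt E$.

For a vertex $a$ of $F^{-n}(\Gamma)$ and $R\ge1$, let $w_R(a)$ be the sum of $\ell(e)$ over all edges that lie on a path of at most $R$ edges starting at $a$. Since the graph is $4$-regular,
\begin{equation}\label{eq:w}
\|w_R\|_2\le\kappa_R\sqrt E,
\end{equation}
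where $\kappa_R$ depends only on $R$ and $m$.

We use the terms marked face, free face and tract also for $F^{-n}(\Gamma)$. Let $R_0$ be the number of edges of $\Gamma$, and put $R_n:=R_0(\max_pd_p)^n$. The following lemma shows that travelling along a free face has a cost independent of $E$, except near the two endpoints.

\begin{lemma}\label{lem:shortcut}
Let $\gamma$ be a path of $s$ edges from $a$ to $b$ that runs along the boundary of a free face $A$ of $F^{-n}(\Gamma)$. Then $\psi_n(\gamma)$ is homotopic in $X$, with fixed endpoints, to a path of $\rho$-length at most
$$s+5+w_R(a)+w_R(b),$$
where $R=R_0$ if $A$ is a tract and $R=R_n$ otherwise.
\end{lemma}

\begin{proof}
Let $B:=\psi_n(A)$, and let $B_j$ be the face of $f^{-(n-j)}(\varphi(\Gamma))$ that contains $f^j(B)$. We first find an index $j$ and a point $v\in\widehat\C$ such that $B_j$ is bounded by a Jordan curve with at most $R$ edges, and $f^j|B$ is a covering over the punctured disk $B_j\setminus\{v\}$.

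If $B_n$ is disjoint from $K$, take $j=n$. Let $v=\infty$ if $A$ is a tract, and let $v$ be any point of $B_n$ otherwise. If $B_n$ meets $K$, let $j\ge1$ be the least index for which $B_j$ meets $K$. Then $B_j$ corresponds to a marked face, so it is a Jordan domain with at most $R_n$ boundary edges. The earlier faces are simply connected and contain no singular values, so $f^{j-1}\colon B\to B_{j-1}$ is conformal. Since $B_{j-1}$ is disjoint from $K$, condition (\ref{it:cyc}) of Definition~\ref{def:modelled} provides $v$.

Let $\HH$ be the upper half-plane. Composing $e^{2\pi iz}$ with a Riemann map gives a universal covering $\overline\HH\to\overline{B_j}\setminus\{v\}$ of period $1$. Lift it under $f^j$ to a map $\pi\colon\overline\HH\to\overline B\subset X$. Then $\pi$ is injective on each open vertical strip of width $1$, so such a strip has area at most $1$ in the metric $\pi^*\rho$. Up to orientation, $\psi_n(\gamma)$ is the image of a real interval $[x,y]$ with $y-x\le s$.

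By the Cauchy--Schwarz inequality, there are $x'\in[x-1,x]$ and $y'\in[y,y+1]$ such that the vertical segments of height $1$ above them have length at most $1$ each. Likewise, for some $h\in(0,1)$ the segment $[x-1,y+1]+ih$ has length at most $s+3$. The intervals $[x-1,x]$ and $[y,y+1]$ are mapped to paths of at most $R$ distinct edges, one ending at each endpoint of $\psi_n(\gamma)$. Their total length is at most $w_R(a)+w_R(b)$. The image of the polygonal path through $x,\ x',\ x'+ih,\ y'+ih,\ y',\ y$ is the required path.
\end{proof}

\subsection{Bounds on extremal length}

\begin{theorem}\label{thm:bound}
There are a disk $Z$ and a constant $E_0$, depending only on $f_0$ and $P$, with the following property. If a model $F$ agrees with $f_0$ on $Z$ and $(f,K)$ is modelled on $F$, then $E\le E_0$.
\end{theorem}

\begin{proof}
We first make a sequence of choices that involve only $f_0$.

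Consider a closed Jordan disk containing $P$ in its interior. Take a collection of disjoint crosscuts of it that represent distinct classes of $\mathcal A$ and together separate all points of $P$ from each other. Each complementary region contains at most one point of $P$. Hence every $c_i$ is freely homotopic in $\C\setminus P$ to a closed path made of at most $\Lambda$ crosscuts and at most $\Lambda$ boundary arcs between their endpoints, each arc going at most once around the boundary. By Lemma~\ref{lem:finite} there are finitely many such configurations up to isotopy, so one constant $\Lambda$ works for all of them.

Choose $N$ with $9\Lambda\kappa_{R_0}\le\frac14\sqrt N$, and apply Lemma~\ref{lem:many} with $N|\mathcal A|$ in place of $N$ to obtain $n$. Call a class in $\mathcal A$ \emph{rich} if it contains $L(e)$ for at least $N$ edges of $\Gamma_n$, and select $N$ such edges for each rich class. Any two points of $P$ are separated by a rich class. Let $H$ be a finite connected subgraph of $\Gamma_n$ containing the selected edges and the boundaries of all marked faces. Choose $\eta$ with $4\Lambda\kappa_{R_n}\eta\le\frac14$, and let $u$ be given by Lemma~\ref{lem:rec}.

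For $0<t<1$, let $H_t$ be the component containing $H$ of the subgraph induced on $\{u>t\}$. Let $\sigma_t$ be the closed walk along the boundary of the unbounded component of $\C\setminus H_t$. The number of its steps is bounded by a constant $S$ independent of $t$. A corner of $\sigma_t$ is a \emph{break} if an edge of $\Gamma_n$ not in $H_t$ enters it. Between consecutive breaks, $\sigma_t$ runs along a single face of $\Gamma_n$. This face is free, because the marked faces are bounded components of $\C\setminus H_t$.

Finally, take a disk containing the marked faces and all edges that meet the support of $u$. Let $Z$ be so large that $F=f_0$ on $Z$ implies $F^n=f_0^n$ on this disk. Then the walks $\sigma_t$ lie in $F^{-n}(\Gamma)$. The faces along which they run are still free, and those that were tracts are still tracts.

Now let $(f,K)$ be modelled on such a map $F$. Choose $i$ for which the maximum defining $E$ is attained, and let $q$ be given by Theorem~\ref{thm:JS} for this class. We use the notation of Section~\ref{ss:short} for $\rho=|q|^{1/2}$.

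\begin{claim1}
For an edge $e$ with endpoints $a$ and $b$, put $W(e):=w_{R_0}(a)+w_{R_0}(b)$. Each rich class has a selected edge with $W(e)\le3\kappa_{R_0}\sqrt{E/N}$. Moreover, for some $t$,
$$\sum_{\text{breaks of }\sigma_t}w_{R_n}(a)\le2\eta\kappa_{R_n}\sqrt E,$$
where $a$ denotes the vertex of the break.
\end{claim1}

\begin{proof}[Proof of Claim 1]
We have $\|W\|_2^2\le8\|w_{R_0}\|_2^2$, so the first statement follows from \eqref{eq:w}. A break at $a$ is entered by an edge from $a$ to a vertex $b$ with $u(b)\le t<u(a)$, and distinct breaks give distinct edges. Let $a_e$ be an endpoint of $e$ at which $u$ is largest. The integral of the sum over $t\in(0,1)$ is then at most
$$\sum_e|du(e)|\,w_{R_n}(a_e)\le2\eta\|w_{R_n}\|_2,$$
and we apply \eqref{eq:w} again.
\end{proof}

Fix this value of $t$ and one such edge $e_j$ for each rich class.

\begin{claim2}
The curve $c_i$ is freely homotopic in $X_0$ to a closed edge path made of at most $\Lambda$ traversals of the edges $e_j$ and at most $\Lambda$ subwalks of $\sigma_t$. Each subwalk goes at most once around $\sigma_t$, and its ends are corners containing the tails of endpoints of the $e_j$.
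\end{claim2}

\begin{proof}[Proof of Claim 2]
The tails lie in the unbounded component of $\C\setminus H_t$. The outer boundary of a thin regular neighborhood of $H_t$ bounds a disk containing $P$, and it crosses the tail of each vertex of $H_t$ once. The lines $L(e_j)$ meet this disk in crosscuts. These overlap only along common tails, so they become disjoint after a small perturbation. We apply the definition of $\Lambda$ and retract the neighborhood onto $H_t$.
\end{proof}

Cut the subwalks at all breaks, map the closed path by $\psi_n$, and apply Lemma~\ref{lem:shortcut} to every piece. The terms $s+5$ add up to at most $6\Lambda S$. Each break occurs at most $2\Lambda$ times as the end of a piece. There are at most $2\Lambda$ other ends. Each of these is a corner that contains a tail and is not a break, so its piece runs along a tract, and the end contributes at most $\max_jW(e_j)$. Also, $\ell(e_j)\le W(e_j)$.

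Since $\psi_n$ is admissible, the resulting curve lies in the class of $\varphi(c_i)$ and has length at least $\sqrt E$. Therefore
$$\sqrt E\le9\Lambda\kappa_{R_0}\sqrt{E/N}+4\Lambda\eta\kappa_{R_n}\sqrt E+6\Lambda S\le\tfrac12\sqrt E+6\Lambda S.$$
Thus we can take $E_0:=(12\Lambda S)^2$.
\end{proof}

We call a model \emph{good} if it agrees with $f_0$ on $Z$.

\begin{corollary}\label{cor:marking}
Let $(f_k,K^k)$ be modelled on good models. Then each $K_p^k$ is separated from $(K^k\setminus K_p^k)\cup\{\infty\}$ by an annulus in $\C\setminus K^k$ of modulus at least $\mu:=1/(m^2E_0)$.

Suppose also that $0\in K^k_{p_1}$ and $1\in K^k_{p_2}$. Then, along a subsequence, the sets $K^k_p$ converge in the Hausdorff metric to continua whose fillings $K_p$ are disjoint. Moreover, there is one quasiconformal map $\varphi$ that is an admissible marking for every $k$ in the subsequence and satisfies $K^k_p\cup K_p\subset\varphi(\frac12D_p)$.
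\end{corollary}

\begin{proof}
The first statement is clear if $K^k_p$ is a point. Otherwise, apply Theorem~\ref{thm:JS} to the class of curves surrounding only $K_p^k$, and then Lemma~\ref{lem:skeleton} to the extremal metric. The boundary of the face containing $K_p^k$ lies in this class, so the extremal length is at most $m^2E_0$.

Choose $x^k_p\in K^k_p$ with $x^k_{p_1}=0$ and $x^k_{p_2}=1$. On the marked surfaces $\C\setminus\{x_p^k:p\in P\}$, the curves $c_i$ have bounded extremal length, and hence bounded hyperbolic length. Since these curves fill, the surfaces stay in a compact part of Teichm\"uller space \cite[Lemma 3.1]{Ke}. We pass to a convergent subsequence. In particular, the points $x_p^k$ converge to distinct points $x_p$.

Let $O^k_p$ be the component containing $\infty$ of the complement in $\widehat\C$ of the annulus around $K^k_p$. It contains all $K^k_q$ with $q\ne p$. By Teichm\"uller's modulus estimate, its distance from $K^k_p$ is at least $c\diam K_p^k$, where $c=c(\mu)>0$. It follows that the sets $K^k_p$ are uniformly bounded and uniformly separated from each other. Pass to Hausdorff limits of $K^k_p$ and $O^k_p$. If the limit of $K_p^k$ is not a point, it is disjoint from the limit of $O^k_p$, so it surrounds none of the other limits. Thus the fillings $K_p$ are disjoint.

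Let $\varphi$ be a diffeomorphism, affine near $\infty$, that represents the limit marking and satisfies $K_p\subset\varphi(\frac12D_p)$. For large $k$ we have $K^k_p\subset\varphi(\frac12D_p)$, and $\varphi$ is admissible by the convergence in Teichm\"uller space.
\end{proof}

\section{Compactness and tuning}\label{s:tuning}

\subsection{Limits of modelled maps}

\begin{theorem}\label{thm:compact}
Let $F_k$ be models such that, on any given bounded set, $F_k=f_0$ for all large $k$. Let $(f_k,K^k)$ be modelled on $F_k$, with $0\in K^k_{p_1}$ and $1\in K^k_{p_2}$. Then a subsequence of $(f_k)$ converges locally uniformly to an entire map $f$, and $(f,K)$ is modelled on $f_0$, where $K_p$ is the filling of the limit of $K^k_p$.

If for each $k$ the point $v$ in Definition~\ref{def:modelled} can be chosen as a point $v_p^k$ depending only on $p$, then the same holds for $f$, with $v_p=\lim v_p^k$ along the subsequence.
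\end{theorem}

\begin{proof}
Take the subsequence and the marking $\varphi$ from Corollary~\ref{cor:marking}, and let $\psi_k$ be the corresponding lifts of $\varphi$. We redefine $\psi_k$ on the components of $F_k^{-1}(D)$.

First let $W$ be a component of $F_k^{-1}(D_p)$ disjoint from $P$. Then $f_k$ is branched on $\psi_k(W)$ over at most one point $v\in\varphi(\frac12D_p)$. Choose a quasiconformal self-map $\theta$ of $D_p$ that is the identity on the boundary, sends $p$ to $\varphi^{-1}(v)$, and has universally bounded dilatation. The maps $\varphi\circ\theta\circ F_k|W$ and $f_k|\psi_k(W)$ are coverings of the same punctured disk, and they have the same finite or infinite degree. So we can redefine $\psi_k$ on $W$, keeping its boundary values, in such a way that
\begin{equation}\label{eq:theta}
f_k\circ\psi_k=\varphi\circ\theta\circ F_k\quad\text{on }W.
\end{equation}

The remaining components are the domains $D^1_p$. Since $S(f_k)\subset\bigcup_p\varphi(\frac12D_p)$, the lift of $\varphi$ continues to a fixed neighborhood of $\partial D^1_p$ as an embedding with dilatation bounded by that of $\varphi$. By \cite[Theorem II.8.1]{LV}, its boundary values extend to $D^1_p$ with dilatation bounded independently of $k$.

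We have obtained homeomorphisms $\psi_k$ of $\C$ and a constant $L$ such that, on any given disk, $\psi_k$ is $L$-quasiconformal for large $k$. The points $\psi_k^{-1}(0)$ and $\psi_k^{-1}(1)$ lie in the disjoint compact sets $\overline{D^1_{p_1}}$ and $\overline{D^1_{p_2}}$. Hence a subsequence converges locally uniformly to a quasiconformal embedding $\psi\colon\C\to\C$. Such an embedding is surjective, so $\psi_k^{-1}\to\psi^{-1}$ locally uniformly on $\C$.

At each point, $f_k\circ\psi_k$ either equals $\varphi\circ F_k$ or takes a value in $\varphi(D)$. Thus $(f_k)$ is locally uniformly bounded, and a subsequence converges to an entire map $f$. In the limit, $f\circ\psi=\varphi\circ f_0$ outside $f_0^{-1}(D)$, and $f\circ\psi$ maps $f_0^{-1}(D)$ into $\varphi(D)$.

We check that $K$ is a system for $f$. The inclusions $f(K_p)\subset K_{p^+}$ follow by passing to the limit and using the maximum principle. The critical values of $f$ lie in $K$ by Hurwitz's theorem. If a disk has closure disjoint from $K$, then for large $k$ all inverse branches of $f_k$ are defined on it. By Koebe's theorem, they converge to an inverse branch of $f$ through any given preimage point. Hence $S(f)\subset K$.

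We have $K_p\subset\psi(\overline{D^1_p})$, and $K_p$ misses $\psi(\partial D^1_p)$ because $f(K)\subset K$. After a change inside the domains $D^1_p$, the map $\psi$ is therefore a marking of $K$. It is equivalent to $\varphi$, since this can be tested on finitely many loops, on which $\psi_k\to\psi$ uniformly. This proves condition (\ref{it:lift}) of Definition~\ref{def:modelled}.

Finally, let $W$ be a component of $f_0^{-1}(D_p)$ disjoint from $P$. For large $k$, a given compact connected subset of $W$ lies in one component of $F_k^{-1}(D_p)$, and this component is disjoint from $P$. Passing to a subsequential limit in \eqref{eq:theta}, we get $f\circ\psi=\varphi\circ\theta\circ f_0$ on $W$. Here $\theta$ is a homeomorphism of $D_p$, and $\varphi(\theta(p))\in K_p$ is a limit of the corresponding points $v$. This gives condition (\ref{it:cyc}) and the last statement.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
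The two statements follow from Corollary~\ref{cor:marking} and Theorem~\ref{thm:compact} with $F_k=f_0$. Now suppose that $f_0$ is not primitive. For every $n$, the pair $(f_0,\bigcup_p\overline{D^n_p})$ is modelled on $f_0$. The diameters of the sets $D_p^n$ are bounded below, while the distance between two of them tends to zero. So the first statement fails.
\end{proof}

\subsection{Renormalization}

\begin{lemma}\label{lem:saturate}
Let $(f,K)$ be modelled on a good model $F$. Put $K^{(0)}:=K$, and let $K_p^{(n+1)}$ be the component of $f^{-1}(K^{(n)})$ containing $K_p$. Then the sets $\bigcup_nK^{(n)}_p$ are bounded, and the fillings $K_p^*$ of their closures are disjoint. The pair $(f,K^*)$ is modelled on $F$, and $K^*_p$ is a component of $f^{-1}(K^*_{p^+})$ mapped with degree $d_p$.
\end{lemma}

\begin{proof}
The map $f\colon\psi(D^1_p)\to\varphi(D_{p^+})$ is proper of degree $d_p$, and its critical values lie in $K_{p^+}$. So the preimage of $K_{p^+}$ under this map is a full continuum, namely $K_p^{(1)}$. By Remark~\ref{rem:flex} and induction, all pairs $(f,K^{(n)})$ are modelled on $F$.

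The sets $K^{(n)}$ increase. Hence Corollary~\ref{cor:marking}, applied after one affine conjugation, gives an admissible marking $\varphi$ with $K_p^{(n)}\subset\varphi(\frac12D_p)$ for all $n$. Thus $K^*_p\subset\varphi(D_p)$. For this marking, the above proper map pulls $K^{(n)}_{p^+}$ back to $K^{(n+1)}_p$. Taking preimages under a proper holomorphic map between disks commutes with closure and filling, so it pulls $K^*_{p^+}$ back to $K^*_p$. Remark~\ref{rem:flex} completes the proof.
\end{proof}

The construction in the next proof, by peripheral geodesics, is the one used in \cite{Ka}.

\begin{proposition}\label{prop:renorm}
Let $(f,K)$ be modelled on $f_0$. Then $f$ has a polynomial-like restriction over $P$, with analytic boundaries, whose filled Julia set $K^*$ is a system for $f$ with $K^*_p\supset K_p$.
\end{proposition}

\begin{proof}
Along a cycle of $P$, either all of the sets $K_p$ are points or none is. In the first case they form a superattracting cycle of $f$, and we replace them by small forward invariant closed disks. Lemma~\ref{lem:saturate} then gives a system $K^*$ with nondegenerate fibers.

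Let $X:=\C\setminus K^*$ and $X':=f^{-1}(X)$. Then $X'$ is a subdomain of $X$, and $X'\ne X$ by Picard's theorem. Let $V_p$ be the Jordan domain bounded by the hyperbolic geodesic of $X$ that surrounds only $K^*_p$. These domains are disjoint. Let $V'_p$ be the component of $f^{-1}(V_{p^+})$ containing $K^*_p$. Then $f\colon V'_p\to V_{p^+}$ is proper of degree $d_p$, and $\partial V'_p$ is the geodesic of $X'$ around $K^*_p$.

It remains to show that $V'_p\Subset V_p$. Let $A=\{1<|z|<r\}$ and $A'=\{1<|z|<r'\}$ be the annular covers of $X$ and $X'$ associated with these geodesics. We arrange that the parts inside the core circles project conformally onto $V_p\setminus K_p^*$ and $V'_p\setminus K_p^*$. The inclusion $X'\to X$ lifts to a holomorphic map $\iota\colon A'\to A$ of degree one, with $|\iota(z)|\to1$ as $|z|\to1$. By the maximum principle,
$$\frac{\log|\iota(z)|}{\log r}\le\frac{\log|z|}{\log r'}.$$
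Equality at one point would make $\iota$ a rotation. The inclusion $X'\to X$ would then be a local isometry, and hence surjective. So the inequality is strict, which gives $V'_p\Subset V_p$. The filled Julia set is $K^*$ by (S3).
\end{proof}

\subsection{Tuning}
The following theorem contains Main Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:tuning}
Let $g$ be a polynomial over $P$ with fiberwise connected filled Julia set, and let $a_p\in K(g)_p$ for $p\in P$. Then there are a pair $(f,K)$ modelled on $f_0$ and a hybrid conjugacy $h$ from its renormalization to $g$ such that condition \textup{(\ref{it:cyc})} of Definition~\ref{def:modelled} holds with $v=h^{-1}(p,a_p)$. In particular, $S(f)$ is finite.
\end{theorem}

\begin{proof}
Let $F_k$ be given by Theorem~\ref{thm:MPR}. We take $k$ so large that $F_k$ is a good model and is Thurston equivalent to a monic centered polynomial $Q_k$. We identify the marked set of $Q_k$ with $P$. Every cycle in $P$ contains a critical point, so $Q_k$ is hyperbolic.

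\begin{claim1}
The bounded Fatou components of $Q_k$ have pairwise disjoint closures.
\end{claim1}

\begin{proof}[Proof of Claim 1]
The polynomial $Q_k$, together with small forward invariant closed disks about the marked points, is modelled on $F_k$. The sets $K^{(n)}_p$ of Lemma~\ref{lem:saturate} exhaust the Fatou components of the marked points. So these components, which include all bounded periodic ones, have disjoint closures.

All bounded Fatou components of $Q_k$ are Jordan domains, and $Q_k$ is locally injective on its Julia set. Hence two distinct components with a common boundary point are mapped to two distinct components with a common boundary point. Iterating, we would reach two periodic components, which is impossible.
\end{proof}

Extend $g$ over each critical point $c\notin P$ of $Q_k$ by
$$g_c(z):=z^{\deg(Q_k,c)}+a_{Q_k(c)}.$$
The filled Julia set is still fiberwise connected. By Claim 1, Theorem~\ref{thm:SW} gives a polynomial $f_k$ that realizes this extension. Let $K^k_p$, $p\in P$, be its small filled Julia sets, and let $v_p^k\in K^k_p$ correspond to $a_p$.

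\begin{claim2}
The pair $(f_k,K^k)$ is modelled on $F_k$, and condition (\ref{it:cyc}) holds with $v=v^k_p$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
By counting degrees, all critical points of $f_k$ come from the extended map $g$. So $K^k$ is a system, and condition (\ref{it:cyc}) follows from the form of $g_c$.

For condition (\ref{it:lift}) we use invariant spiders (cf.\ \cite{BFH}). For each $p\in P$, choose a leg from $p$ to $\infty$, made of an internal ray and a rational external ray of $Q_k$, so that $Q_k$ maps the leg of $p$ to the leg of $p^+$. To do this, start on each cycle from a fixed internal ray of the return map, whose landing point has only fixed external rays, and pull back. The legs are disjoint by Claim 1.

The rays of $f_k$ with the same angles land on the sets $K^k_p$. Choose a homeomorphism $\varphi\colon\C\setminus P\to\C\setminus K^k$ that sends each leg to the corresponding ray. Two preimage legs of $Q_k$ have a common endpoint exactly when the rays of $f_k$ with the same angles land on the same component of $f_k^{-1}(K^k)$. For both maps, each complementary region of the preimage spider is mapped homeomorphically onto the complement of the spider. Hence $\varphi$ lifts, region by region, to a homeomorphism $\psi$ with $f_k\circ\psi=\varphi\circ Q_k$ that sends each preimage leg to the ray of the same angle.

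Restrict $\varphi$ and $\psi$ to the complements of small disks about $P$ and of their preimages, respectively, and extend them over these disks to markings. Both send the spider to the spider, so they are equivalent by the Alexander trick. Composing with the Thurston equivalence between $F_k$ and $Q_k$ gives condition (\ref{it:lift}).
\end{proof}

After affine conjugation and passage to a subsequence, Theorem~\ref{thm:compact} gives a limit $f$ modelled on $f_0$, for which condition (\ref{it:cyc}) holds with $v_p=\lim v^k_p$. Let $f\colon V'_p\to V_{p^+}$ be the restriction from Proposition~\ref{prop:renorm}, with filled Julia set $K^*$.

\begin{claim3}
There is a quasiconformal conjugacy $h$ from this restriction to $g$ near $K(g)$, with $h(v_p)=(p,a_p)$.
\end{claim3}

\begin{proof}[Proof of Claim 3]
We follow \cite[Chapter II]{DH}. For large $k$, the map $f_k$ has a nearby polynomial-like restriction with the same range and degrees, and its domain contains $K^k$. Since $f_k\colon K^k_p\to K^k_{p^+}$ has the full degree $d_p$, the filled Julia set of this restriction is $K^k$ by (S3). By (S1) and (S2), there are hybrid conjugacies $h_k$ to $g$ that are defined on $\bigcup_pV_p$, have uniformly bounded dilatation, and agree on $K^k$ with the conjugacies from Theorem~\ref{thm:SW}. In particular, $h_k(v^k_p)=(p,a_p)$.

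The sets $K^k_p$ stay in a compact part of $V_p$. Their diameters are bounded below, because repelling periodic points of the limit restriction and their preimages persist under perturbation. Since $h_k(K^k_p)=K(g)_p$ is a fixed nondegenerate continuum, a subsequence of $(h_k)$ converges to a quasiconformal embedding $h$ on each $V_p$. This is the required conjugacy.
\end{proof}

The conjugacy $h$ need not be hybrid, so we make one more correction. The Beltrami coefficient of $h$ on $K^*$ is invariant under $f$. Spread it to $\bigcup_nf^{-n}(K^*)$ by pulling back, and extend it by zero. The result is an $f$-invariant Beltrami coefficient of norm less than one. Let $\Phi$ be a quasiconformal homeomorphism of $\C$ with this coefficient. Then $\Phi\circ f\circ\Phi^{-1}$ is entire and, with the system $\Phi(K^*)$, is modelled on $f_0$. The map $h\circ\Phi^{-1}$ is a hybrid conjugacy with the required property.

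Every singular value of the new map is one of the points $\Phi(v_p)$ or a critical value of the polynomial-like restriction. So there are finitely many.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:M}]
On the given cycle, let $g_p(z)=z^d+c$ at the critical point and $g_p(z)=z$ elsewhere, and put $a_p=c$. For all other $p\in P$, put $a_p=0$ and $g_p(z)=z^{d_p}+a_{p^+}$. Then $K(g)$ is fiberwise connected, and the only possible critical value of $g_p$ is $a_{p^+}$.

The map $f$ from Theorem~\ref{thm:tuning} therefore has no singular values other than the points $v_p=h^{-1}(p,a_p)$. Choose a quasiconformal admissible marking $\varphi$ with $\varphi(p)=v_p$. As in \eqref{eq:theta}, its lift extends over every component of $f_0^{-1}(D)$. This gives a quasiconformal homeomorphism $\psi$ with $f\circ\psi=\varphi\circ f_0$ on $\C$, so $f$ is quasiconformally equivalent to $f_0$.
\end{proof}

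\end{document}
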